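\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\F}{\mathbb F}
\renewcommand{\AA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\Sh}{\mathcal S}
\newcommand{\ba}{\mathbf a}
\newcommand{\La}{{\textstyle\bigwedge}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\piv}{piv}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\title[$r$-cross $t$-intersecting families of subspaces]
{A product theorem for $r$-cross $t$-intersecting families of subspaces
in the whole range of $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

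\begin{document}
\begin{abstract}
Let $V$ be an $n$-dimensional vector space over $\F_q$, and let
$\FF_i\subset\qbinom V{k_i}$ $(1\leq i\leq r)$ be $r$-cross $t$-intersecting.
Under a size condition on $t$ and the codimensions $n-k_i$, we determine the
maximum of $\prod_i|\FF_i|$ and all extremal families. The result includes the
range $(r-1)n<k_1+\cdots+k_r$, where $t$-stars need not be optimal.
In every extremal tuple, each family consists of the subspaces that meet one
common subspace in at least a prescribed dimension.
If $r\geq3$ and $k_1=\cdots=k_r=k$, the condition holds for all $q$, $r$ and $t$
as soon as $n-k\geq116$. We also extend the width inequality of Shimizu and
Tokushige to every $t$, with a threshold independent of $q$ and $r$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper is about the largest product of the sizes of $r$-cross
$t$-intersecting families of subspaces. For $r\geq 3$, the earlier results cover
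parameters for which the optimal families consist of all subspaces through a
fixed $t$-subspace. Our main result also covers the remaining range, where other
configurations take over. The proof passes to weighted families of sets by
shifting, and then applies Hall's theorem twice.

Throughout, $q$ is a prime power, $V$ is an $n$-dimensional vector space over
$\F_q$, and $\qbinom Vk$ is the set of its $k$-subspaces. For real $x\geq k$ put
$\qbinom xk=\prod_{j=0}^{k-1}(q^{x-j}-1)/(q^{k-j}-1)$.
Families $\FF_i\subset\qbinom V{k_i}$ $(1\leq i\leq r)$ are $r$-cross
$t$-intersecting if $\dim(F_1\cap\cdots\cap F_r)\geq t$ for every choice of
$F_i\in\FF_i$. The $t$-star with centre $T\in\qbinom Vt$ is the family of all
subspaces of the given dimension that contain $T$.

Frankl and Tokushige \cite{FT} conjectured that stars maximize the product when
$t=1$ and $(r-1)n\geq r\max_ik_i$. Shimizu and Tokushige \cite{ST} proved this
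for $r\geq3$ and $k_1=\cdots=k_r=k$, when $n-k$ is large in terms of $q$ and $r$.
The strongest results that we know are the following. Part (i) is due to Wan and
Wang, and part (ii) to Li, Lv and Wen.

\begin{theorem}[\cite{WW,LLW1}]\label{thm:known}
Let $r\geq3$ and $n>k_1\geq\cdots\geq k_r\geq t\geq1$. Assume that
{\rm(i)} $t=1$ and $(r-1)n\geq rk_1$, or {\rm(ii)} $n\geq r(k_1+t)/(r-1)+1$.
Then $r$-cross $t$-intersecting families $\FF_i\subset\qbinom V{k_i}$ satisfy
$\prod_i|\FF_i|\leq\prod_i\qbinom{n-t}{k_i-t}$, and only $t$-stars with a common
centre attain the bound.
\end{theorem}

The problem is non-trivial whenever $(r-1)n>k_1+\cdots+k_r-t$; for smaller $n$
the intersection condition holds automatically. We first state our answer for
equal dimensions.

\begin{theorem}\label{thm:equal}
Let $r\geq3$, $k\geq t\geq1$ and $n-k\geq116$. Let
$\FF_1,\ldots,\FF_r\subset\qbinom Vk$ be $r$-cross $t$-intersecting.
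\begin{itemize}
\item[\rm(i)] If $(r-1)n\geq rk$, then $\prod_i|\FF_i|\leq\qbinom{n-t}{k-t}^r$,
with equality exactly for $t$-stars with a common centre.
\item[\rm(ii)] If $rk-t<(r-1)n<rk$, and $k-t=(r-1)m+\rho$ with $m\geq1$ and
$0\leq\rho\leq r-2$, then
\[
\prod_{i=1}^r|\FF_i|\leq\qbinom{k+m}k^{r-\rho}
\left(\qbinom{k+m}k+q^{m+1}\qbinom{n-k-m}1\qbinom{k+m}{k-1}\right)^{\rho}.
\]
Equality holds exactly when, for some $T\in\qbinom V{k+m}$, there are $r-\rho$
families equal to $\qbinom Tk$ and $\rho$ families equal to
$\{F\in\qbinom Vk:\dim(F\cap T)\geq k-1\}$.
\end{itemize}
\end{theorem}

Wan and Wang \cite{WW} asked for the least $n_0$ such that $t$-stars are optimal
for all $n\geq n_0$. For equal dimensions with $k>116(r-1)$ and $k-t\geq r-1$,
Theorem~\ref{thm:equal} gives $n_0=\lceil rk/(r-1)\rceil$.

The case $m=0$ and the case of different dimensions are covered by our main
theorem, which we state in dual form. Families $\FF_i\subset\qbinom V{l_i}$ are
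$r$-cross $t$-union if $\dim(F_1+\cdots+F_r)\leq n-t$ for every choice of
$F_i\in\FF_i$. Taking orthogonal complements with respect to a nondegenerate
bilinear form turns them into $r$-cross $t$-intersecting families with
$k_i=n-l_i$, and conversely. The non-trivial range is
\begin{equation}\label{eq:range}
r\geq2,\quad t\geq1,\quad n-t\geq l_1\geq\cdots\geq l_r\geq1,\quad
d:=l_1+\cdots+l_r-(n-t)\geq1.
\end{equation}

For $U\in\qbinom Vu$ let $\EE_l(U,a)=\{F\in\qbinom Vl:\dim(F\cap U)\geq a\}$.
Its size is
\[
N_l(u,a)=\sum_{j\geq a}q^{(u-j)(l-j)}\qbinom uj\qbinom{n-u}{l-j}.
\]
Call an integer vector $\ba=(a_1,\ldots,a_r)$ \emph{feasible} if
$0\leq a_i\leq l_i$ for all $i$ and $\sum_ia_i-\max_ia_i\geq d$. Put
$u=u(\ba)=\sum_ia_i-d$, so that $\max_i a_i\leq u\leq n-t$. For
$U\in\qbinom Vu$, the families $\EE_{l_i}(U,a_i)$ form a \emph{Frankl tuple of
type $\ba$}. They are $r$-cross $t$-union, since a sum of members has dimension
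at most $u+\sum_i(l_i-a_i)=n-t$. The type $(l_1,\ldots,l_r)$ is dual to the
$t$-stars. Let
\[
M=\max_{\ba\text{ feasible}}\ \prod_{i=1}^rN_{l_i}(u(\ba),a_i).
\]
We expect the following complete answer.

\begin{conjecture}\label{conj}
Assume \eqref{eq:range}. If $\FF_i\subset\qbinom V{l_i}$ are $r$-cross $t$-union,
then $\prod_i|\FF_i|\leq M$.
\end{conjecture}

Our main result proves the conjecture under one size condition.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:range}, and let $\FF_i\subset\qbinom V{l_i}$ be $r$-cross
$t$-union. If
\begin{equation}\label{eq:H}
q^{\,t+l_3+\cdots+l_r}\geq\prod_{i=1}^r(7l_i)^4,
\end{equation}
then $\prod_i|\FF_i|\leq M$, and only Frankl tuples attain the bound.
Without \eqref{eq:H}, we have $\prod_i|\FF_i|\leq l_1\cdots l_rM$.
\end{theorem}

For $r\geq3$ and $l_1=\cdots=l_r=l$, condition \eqref{eq:H} reads
$q^{t+(r-2)l}\geq(7l)^{4r}$. It holds whenever $l\geq116$, because then
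$2^l\geq(7l)^{12}$ (note that $812^3<2^{29}$). Hence, for each fixed $r\geq3$,
Theorem~\ref{thm:main} settles the problem for equal dimensions for all but
finitely many $(q,n,l,t)$. We have not been able to remove \eqref{eq:H}, and we
do not prove Conjecture~\ref{conj} when it fails.

The theorem also shows that $m\geq1$ is needed in Theorem~\ref{thm:equal}(ii).
Take $q=2$, $r=3$, $l\geq116$, $n=3l+1$ and $t=2l$, so that $k=t+1$ and $2n<3k$.
Up to order, the feasible vectors are $(l,l,l)$ and $(l,l,l-1)$. They give the
products $(2^{l+1}-1)^3$ and $1+2(2^l-1)(2^{2l+1}-1)$, so the $t$-stars are still
optimal.

Following \cite{ST}, the width $\|\FF\|_l$ of a non-empty family
$\FF\subset\qbinom Vl$ is the real number $x\geq l$ with $|\FF|=\qbinom xl$.
The main theorem of \cite{ST} is the case $t=1$ of the next result, for $l$ large
in terms of $q$ and $r$. It is stronger than the corresponding product bound.

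\begin{theorem}\label{thm:width}
Let $r\geq3$, $t\geq1$, $l+t\leq n\leq rl$ and $q^{t+(r-2)l}\geq(7l)^{4r}$.
If $\FF_1,\ldots,\FF_r\subset\qbinom Vl$ are non-empty and $r$-cross $t$-union,
then
\[
\sum_{i=1}^r\|\FF_i\|_l\leq r(n-t),
\]
with equality exactly when $\FF_1=\cdots=\FF_r=\qbinom Ul$ for some
$U\in\qbinom V{n-t}$.
\end{theorem}

We close with related work. Two families were treated by Tokushige \cite{Tok}
and by Suda and Tanaka \cite{SuTa}, and $r$ families with larger $n$ by Cao, Lu,
Lv and Wang \cite{CLLW}. For a single $r$-wise $t$-intersecting family, the case
$t=1$ is due to Chowdhury and Patk\'os \cite{CP}. Li, Lv and Wen \cite{LLW2}
recently solved that problem for all parameters by introducing a shifting
technique for vector spaces, and their paper is the closest to ours. The answer
for products is different. In the notation of Theorem~\ref{thm:equal}(ii), a
$t$-star is the largest single family as long as $rk-(r-1)n<\rho$, whereas
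$t$-stars stop maximizing the product once $rk-(r-1)n\geq1$. Also, the optimal
families are not all equal unless $\rho=0$.

Our shift is a linearized and dual form of the one in \cite{LLW2}, where the
equality case is also treated by reversing shifts. Degenerations of subspaces of
the exterior algebra were used for intersection problems by Scott and Wilmer
\cite{SW} and by Woodroofe \cite{Woo}. The new step is
Proposition~\ref{prop:gap}, which handles several families of unrelated sizes.

\section{Outline and two reductions}
The logical order of the results is
\begin{center}
Propositions~\ref{prop:shift} and~\ref{prop:gap}
$\Rightarrow$ Theorems~\ref{thm:main} and~\ref{thm:width}
$\Rightarrow$ Theorem~\ref{thm:equal}.
\end{center}
Both implications are proved in this section, with the help of two numerical
lemmas. Section~\ref{sec:prelim} collects tools, and Section~\ref{sec:proofs}
proves the propositions and the first lemma. The second lemma is proved in the
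Appendix.

From now on we assume \eqref{eq:range} and write $k_i=n-l_i$. For a feasible
$\ba$ with $u=u(\ba)$, put
\[
b_i=l_i-a_i,\qquad h_i=u-a_i,\qquad f_i=k_i-h_i.
\]
These numbers are non-negative, and
\begin{equation}\label{eq:f}
u+\sum_ib_i=n-t,\qquad f_i=t+\sum_{\nu\neq i}b_\nu .
\end{equation}
Define
\[
E(\ba)=\sum_i(a_ih_i+b_ik_i)=\sum_i(l_ik_i-a_if_i),\qquad
E^*=\max_{\ba\text{ feasible}}E(\ba).
\]
Keeping only the term $j=a_i$ in $N_{l_i}(u,a_i)$ shows that $M\geq q^{E^*}$.

Let $[n]=\{1,\ldots,n\}$. For $A,B\in\binom{[n]}l$, write $A\preceq B$ if, for
each $j$, the $j$-th smallest element of $A$ is at most that of $B$. A family
$\AA\subset\binom{[n]}l$ is \emph{shifted} if it is closed downwards under
$\preceq$. Its \emph{weight} is
\[
w(\AA)=\sum_{A\in\AA}q^{\sum_{x\in A}x-\binom{l+1}2}.
\]
The family $\Sh_l(u,a)=\{A\in\binom{[n]}l:|A\cap[u]|\geq a\}$ is shifted, and its
weight is $N_l(u,a)$ (see \S\ref{sec:weights}). Families of sets are $r$-cross
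$t$-union if $|A_1\cup\cdots\cup A_r|\leq n-t$ for every choice of members.

\begin{proposition}\label{prop:shift}
Let $\FF_i\subset\qbinom V{l_i}$ be $r$-cross $t$-union. Then there are shifted
$r$-cross $t$-union families $\AA_i\subset\binom{[n]}{l_i}$ with
$|\FF_i|\leq w(\AA_i)$ for all $i$, and with the following property. If $\ba$ is
feasible, and $\AA_i=\Sh_{l_i}(u(\ba),a_i)$ and $|\FF_i|=w(\AA_i)$ for all $i$,
then $\FF_1,\ldots,\FF_r$ form a Frankl tuple of type $\ba$.
\end{proposition}

\begin{proposition}\label{prop:gap}
Let $\AA_i\subset\binom{[n]}{l_i}$ be non-empty, shifted and $r$-cross $t$-union.
Then there is a feasible $\ba$, with $u=u(\ba)$, such that
$w(\AA_i)\leq l_iN_{l_i}(u,a_i)$ for all $i$, and one of the following holds.
\begin{itemize}
\item[\rm(i)] $\AA_i\subset\Sh_{l_i}(u,a_i)$ for all $i$.
\item[\rm(ii)] $\prod_iw(\AA_i)<q^{E^*-(t+l_3+\cdots+l_r)/2}\prod_i(7l_i)^2$.
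\end{itemize}
\end{proposition}

The two lemmas compare Frankl tuples when all dimensions are equal.

\begin{lemma}\label{lem:small}
Let $r\geq3$, $l_1=\cdots=l_r=l$ and $n\leq rl$. For feasible $\ba$ we have
$N_l(u,a_i)\leq\qbinom{u+rb_i}l$, and the inequality is strict if $b_i\geq1$.
\end{lemma}

\begin{lemma}\label{lem:large}
Let $r\geq3$, $l_1=\cdots=l_r=l\geq4$ and $n>rl$. Suppose that
$n-t-l=(r-1)m+\rho$ with $m\geq1$ and $0\leq\rho\leq r-2$. Then $\ba$ attains $M$
exactly when $\rho$ of the $b_i$ equal $m+1$ and the others equal $m$. For these
vectors $u=l-m$.
\end{lemma}

\subsection{Reduction of Theorems~\ref{thm:main} and~\ref{thm:width} to the propositions}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that the families are non-empty. Take $\AA_i$ from
Proposition~\ref{prop:shift} and then $\ba$ from Proposition~\ref{prop:gap}.
This already gives $\prod_i|\FF_i|\leq l_1\cdots l_rM$.

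Now assume \eqref{eq:H}. In case (ii) of Proposition~\ref{prop:gap} we get
$\prod_i|\FF_i|<q^{E^*}\leq M$. In case (i) we have
$|\FF_i|\leq w(\AA_i)\leq N_{l_i}(u,a_i)$, so the product is at most $M$. If it
equals $M$, then all these inequalities are equalities. Hence
$\AA_i=\Sh_{l_i}(u,a_i)$, and the families form a Frankl tuple by
Proposition~\ref{prop:shift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Conditions \eqref{eq:range} and \eqref{eq:H} hold. Let $x_i=\|\FF_i\|_l$, and take
$\AA_i$ and $\ba$ as above. By \eqref{eq:f}, every feasible vector satisfies
$\sum_i(u+rb_i)=r(n-t)$.

Since $n-l\leq(r-1)l$, every feasible vector also satisfies
\[
a_ih_i+b_i(n-l)\leq l\bigl(h_i+(r-1)b_i\bigr)=l(u+rb_i-l).
\]
Therefore $E^*\leq rl(n-t-l)$. As $\qbinom xl\geq q^{l(x-l)}$ for $x\geq l$,
case (ii) of Proposition~\ref{prop:gap} gives
$q^{\sum_il(x_i-l)}<q^{rl(n-t-l)}$, that is, $\sum_ix_i<r(n-t)$.

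In case (i), Lemma~\ref{lem:small} gives $x_i\leq u+rb_i$, and so
$\sum_ix_i\leq r(n-t)$. Equality forces $b_i=0$ and
$|\FF_i|=w(\AA_i)=N_l(n-t,l)$ for all $i$. Then $\FF_i=\qbinom Ul$ for a common
$(n-t)$-subspace $U$ by Proposition~\ref{prop:shift}. Conversely, these families
attain the bound.
\end{proof}

\subsection{Reduction of Theorem~\ref{thm:equal} to Theorems~\ref{thm:main} and~\ref{thm:width}}
\begin{proof}
We may assume that the families are non-empty. Pass to orthogonal complements,
and put $l=n-k\geq116$. Then \eqref{eq:range} and \eqref{eq:H} hold, and
$(r-1)n\geq rk$ is the same as $n\leq rl$.

For (i) we argue as in \cite{ST}. The function $x\mapsto\log\qbinom xl$ is
strictly increasing and concave on $[l,\infty)$, because each
$\log(q^{x-j}-1)$ is. Hence Theorem~\ref{thm:width} gives
$\prod_i|\FF_i|\leq\qbinom{n-t}l^r=\qbinom{n-t}{k-t}^r$, together with the case of
equality.

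For (ii) we use Theorem~\ref{thm:main} and Lemma~\ref{lem:large}. The optimal
tuples consist of $r-\rho$ copies of $\EE_l(U,l-m)$ and $\rho$ copies of
$\EE_l(U,l-m-1)$, where $\dim U=l-m$. Put $T=U^\perp$. Then $\dim T=k+m$ and
$\dim(F^\perp\cap T)=k-(l-m)+\dim(F\cap U)$ for $F\in\qbinom Vl$, which gives the
families in the statement.
\end{proof}

\section{Preliminaries}\label{sec:prelim}
\subsection{\texorpdfstring{$q$-Binomial}{q-Binomial} coefficients}
For integers $x,y\geq0$ let $\gamma_x=\prod_{i=1}^x(1-q^{-i})^{-1}$ and
$\gamma=\lim_{x\to\infty}\gamma_x$. Write
\[
G(x,y):=\qbinom{x+y}x=q^{xy}\,\Gamma(x,y),\qquad
\Gamma(x,y)=\frac{\gamma_x\gamma_y}{\gamma_{x+y}}.
\]
The function $\Gamma$ is symmetric. If $x\geq1$, then $\Gamma(x,y)$ increases
strictly in $y$, from $\Gamma(x,0)=1$ to the limit $\gamma_x$. We will use
\begin{equation}\label{eq:gamma}
\gamma_{x+1}\leq2\gamma_x,\qquad
\frac{\gamma_x}\gamma\geq1-\frac{q^{-x}}{q-1},\qquad \gamma<\frac72 .
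\end{equation}
The last inequality follows from the second with $x=4$, since
$\gamma_4\leq1024/315$.

\subsection{Pivot sets and weights}\label{sec:weights}
Fix a basis $e_1,\ldots,e_n$ of $V$, and let $V_x=\langle e_1,\ldots,e_x\rangle$.
The pivot set of $F\in\qbinom Vl$ is
$\piv(F)=\{x:F\cap V_x\neq F\cap V_{x-1}\}$. It satisfies
$|\piv(F)\cap[u]|=\dim(F\cap V_u)$. Counting reduced echelon forms shows that
exactly $w(\{A\})$ subspaces have pivot set $A$. In particular,
$w(\Sh_l(u,a))=N_l(u,a)$.

Encode $A=\{x_1<\cdots<x_l\}$ by $\lambda_j=x_j-j$. Then
$0\leq\lambda_1\leq\cdots\leq\lambda_l\leq k:=n-l$, and the weight of $A$ is
$q^{\sum_j\lambda_j}$. The non-decreasing sequences of length $x$ in
$\{0,\ldots,y\}$ have total weight $G(x,y)$. For $1\leq a\leq l$, the condition
$A\in\Sh_l(u,a)$ says that $\lambda_a\leq u-a$.

Let $0\leq a\leq l$ and $b=l-a$, and suppose that $0\leq h:=u-a\leq k$. Cutting
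the sequence after $\lambda_a$ gives
\begin{equation}\label{eq:N}
\Gamma(a,h)\Gamma(b,k-h)\leq\frac{N_l(u,a)}{q^{ah+bk}}\leq\Gamma(a,h)\Gamma(b,k),
\end{equation}
where the lower bound counts the sets with $|A\cap[u]|=a$.

\begin{lemma}\label{lem:two}
With this notation, let $z,g\geq0$ and $f=k-h$. Then
\begin{align*}
w\bigl(\Sh_l(u,a)\cap\Sh_l(u+z,a+g)\bigr)&\leq\gamma^3q^{ah+bk-g(f-z+g)}
&&\text{if }a+g\leq\min\{l,u+z\},\\
w\bigl(\Sh_l(u,a)\cap\Sh_l(u-z,a-g)\bigr)&\leq\gamma^3q^{ah+bk-(a-g)(z-g)}
&&\text{if }0\leq a-g\leq u-z.
\end{align*}
\end{lemma}
\begin{proof}
In the first case, cut $(\lambda_j)$ into blocks of lengths $a,g,b-g$. Their
entries are at most $h$, $h+z-g$ and $k$, respectively. In the second case, the
lengths are $a-g,g,b$, and the bounds are $h-z+g$, $h$ and $k$. Now apply
$G(x,y)\leq\gamma q^{xy}$ to each block.
\end{proof}

\subsection{Two lemmas on shifted families}
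The first lemma is a form of a classical property of shifted families, see
\cite{Frankl}. For one family of subspaces, compare \cite[Lemma~3.3]{LLW2}.

\begin{lemma}\label{lem:hall}
Let $\AA_i\subset\binom{[n]}{l_i}$ be shifted and $r$-cross $t$-union, and let
$P_i\in\AA_i$. Then $\sum_i|P_i\cap[v]|\geq v+d$ for some $v\in[n]$.
\end{lemma}
\begin{proof}
Suppose not. There are $n-t+d$ pairs $(i,x)$ with $x\in P_i$. Allow the pair
$(i,x)$ to be represented by any element of $[x]$. A set of pairs whose largest
$x$ is $v$ has at most $v+d-1$ members, and it has $v$ possible representatives.
By the defect form of Hall's theorem, some $n-t+1$ pairs have distinct
representatives.

Let $B_i$ be the set of representatives of the pairs $(i,x)$. Extend it to an
$l_i$-set $B_i'$ by adding the smallest elements not in $B_i$. For each $v$,
either $[v]\subset B_i'$, or
$|B_i'\setminus[v]|=|B_i\setminus[v]|\leq|P_i\setminus[v]|$. In both cases
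$|B_i'\cap[v]|\geq|P_i\cap[v]|$. Thus $B_i'\preceq P_i$ and $B_i'\in\AA_i$. But
$|\bigcup_iB_i'|\geq n-t+1$, a contradiction.
\end{proof}

The second lemma finds a member all of whose constraints are satisfied by a
sizeable part of the family. This member plays the role of the boundary walk in
Frankl's random walk method \cite{Frankl}.

\begin{lemma}\label{lem:quantile}
Every non-empty shifted $\BB\subset\binom{[n]}l$ has a member $P$ such that
$w(\BB\cap\Sh_l(v,a))\geq w(\BB)/l$ whenever $a\leq|P\cap[v]|$.
\end{lemma}
\begin{proof}
For $j\in[l]$, let $p_j$ be the least integer with
$w(\BB\cap\Sh_l(p_j,j))\geq w(\BB)/l$. Since $\Sh_l(x,j+1)\subset\Sh_l(x-1,j)$, we
have $1\leq p_1<\cdots<p_l\leq n$. Let $P=\{p_1,\ldots,p_l\}$.

Each of the $l$ families $\BB\cap\Sh_l(p_j-1,j)$ has weight less than $w(\BB)/l$,
so some $A\in\BB$ lies in none of them. Then $P\preceq A$, and hence $P\in\BB$.
If $1\leq a\leq|P\cap[v]|$, then $p_a\leq v$, which gives the inequality. The
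case $a=0$ is trivial.
\end{proof}

\subsection{Shifting in the exterior algebra}
For a subspace $W\leq\La^lV$, let $\GG(W)=\{F\in\qbinom Vl:\La^lF\leq W\}$. For
$\AA\subset\binom{[n]}l$, let $W(\AA)$ be the span of the monomials
$e_A=\bigwedge_{x\in A}e_x$ with $A\in\AA$. A generator of $\La^lF$ involves
$e_{\piv(F)}$, and it involves only monomials $e_A$ with $A\preceq\piv(F)$. Hence,
for shifted $\AA$,
\begin{equation}\label{eq:mono}
\GG(W(\AA))=\{F:\piv(F)\in\AA\},\qquad|\GG(W(\AA))|=w(\AA).
\end{equation}
Let $W(U,a)$ be the span of all $\La^lF$ with $F\in\EE_l(U,a)$. In any basis with
$V_u=U$ it equals $W(\Sh_l(u,a))$, and so $\GG(W(U,a))=\EE_l(U,a)$.

Let $V=H\oplus\langle e\rangle$ with $e\neq0$. Denote by $\pi$ the projection onto
$H$ along $e$, and also the induced map $\La^lV\to\La^lH$. Define
\[
SW=\pi(W)\oplus(W\cap\ker\pi).
\]
Then $\dim SW=\dim W$. A \emph{lift} of $X\in\qbinom Hl$ is a subspace
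$F\in\qbinom Vl$ with $\pi(F)=X$. Every $l$-subspace either contains $e$ or is a
lift of a unique $X$.

\begin{lemma}\label{lem:fibre}
The families $\GG(W)$ and $\GG(SW)$ have the same members containing $e$. If
$X\in\qbinom Hl$ has a lift in $\GG(W)$, then it has equally many lifts in
$\GG(W)$ and in $\GG(SW)$. In particular, $|\GG(W)|\leq|\GG(SW)|$.
\end{lemma}
\begin{proof}
If $e\in F$, then $\La^lF\leq\ker\pi$, and the first statement follows. Let $\eta$
span $\La^lX$. The lifts of $X$ are the subspaces
$F_\varphi=\{y+\varphi(y)e:y\in X\}$ with $\varphi\in X^*$. The line
$\La^lF_\varphi$ is spanned by $\eta+e\wedge\iota_\varphi\eta$, where $\iota$
denotes contraction. Let
$\Phi=\{\varphi\in X^*:e\wedge\iota_\varphi\eta\in W\}$, and suppose that
$F_{\varphi_0}\in\GG(W)$. Then $F_\varphi\in\GG(W)$ if and only if
$\varphi\in\varphi_0+\Phi$. Also $\eta\in\pi(W)$, so $F_\varphi\in\GG(SW)$ if and
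only if $\varphi\in\Phi$.
\end{proof}

\begin{lemma}\label{lem:reverse}
Let $U\in\qbinom Vu$, $1\leq a\leq\min\{u,l\}$ and $u+l-a<n$. If $SW=W(U,a)$ and
$|\GG(W)|=|\GG(SW)|$, then $W=W(U',a)$ for some $U'\in\qbinom Vu$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:fibre}, every $X\in\qbinom Hl$ has equally many lifts in
$\GG(W)$ and in $\EE_l(U,a)$.

Suppose first that $e\in U$. For a lift $F$ of $X$, the number
$\dim(F\cap U)=\dim((X+\langle e\rangle)\cap U)-1$ depends only on $X$. So all or
none of the lifts of $X$ lie in $\EE_l(U,a)$. It follows that
$\GG(W)=\EE_l(U,a)$, and comparing dimensions gives $W=W(U,a)$.

Now let $e\notin U$. If $U\not\leq H$, choose a basis $e_1,\ldots,e_{n-1}$ of $H$
with $U=\langle e_1+e,e_2,\ldots,e_u\rangle$. Then
$F=\langle e_1+e,e_2,\ldots,e_a,e_{u+1},\ldots,e_{u+l-a}\rangle$ lies in
$\EE_l(U,a)$, but $\pi(F)$ does not. This is impossible, as $\pi(SW)\leq SW$.

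So $U\leq H$, and we choose a basis $e_1,\ldots,e_{n-1}$ of $H$ with
$U=\langle e_1,\ldots,e_u\rangle$. The space $W_0=W\cap\ker\pi=SW\cap\ker\pi$ is
spanned by the vectors $e\wedge e_B$ with $B\in\binom{[n-1]}{l-1}$ and
$|B\cap[u]|\geq a$. For each $A\in\binom{[n-1]}l$ with $|A\cap[u]|\geq a$, the
subspace $\langle e_x:x\in A\rangle$ has a lift in $\GG(W)$. This gives a vector
\[
\omega_A=\bigwedge_{x\in A}(e_x+c_{A,x}e)\in W .
\]
Modulo $W_0$, the vector $\omega_A$ depends on $c_{A,x}$ only when
$|A\cap[u]|=a$ and $x\in[u]$. We show that these coefficients depend only on $x$.

Let $A=Z\cup\{y\}$ and $A'=Z\cup\{y'\}$ be distinct sets, each meeting $[u]$ in
exactly $a$ elements, and let $x\in Z\cap[u]$. The subspace spanned by
$e_y+e_{y'}$ and the $e_z$ with $z\in Z$ lies in $\EE_l(U,a)$, so it has a lift
in $\GG(W)$. Thus $W$ contains a vector
\[
\omega=\bigwedge_{z\in Z}(e_z+c'_ze)\wedge(e_y+e_{y'}+c'e).
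\]
Order the factors of $\omega_A$ and $\omega_{A'}$ in the same way. Then
$\omega-\omega_A-\omega_{A'}\in W_0$, so its coefficients at
$e\wedge e_{A\setminus\{x\}}$ and $e\wedge e_{A'\setminus\{x\}}$ vanish. These are
$\pm(c'_x-c_{A,x})$ and $\pm(c'_x-c_{A',x})$, whence $c_{A,x}=c_{A',x}$. Any two
sets that contain $x$ and meet $[u]$ in exactly $a$ elements are joined by a
sequence of such exchanges. Hence $c_{A,x}=c_x$ for some $c_x\in\F_q$.

Let $\sigma\in\mathrm{GL}(V)$ send $e_x$ to $e_x+c_xe$ for $x\leq u$, and fix $e$
and the other $e_x$. Then $\sigma$ fixes $W_0$, and
$\sigma(e_A)\equiv\omega_A\pmod{W_0}$ for all $A$ as above. So
$\sigma(SW)\leq W$, and therefore $W=\sigma(SW)=W(\sigma U,a)$.
\end{proof}

\section{Proofs}\label{sec:proofs}
\subsection{Proof of Proposition~\ref{prop:shift}}
Call a tuple of subspaces $W_i\leq\La^{l_i}V$ \emph{null} if
\begin{equation}\label{eq:null}
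\iota_{\xi_1}\omega_1\wedge\cdots\wedge\iota_{\xi_r}\omega_r=0
\end{equation}
for all $\omega_i\in W_i$ and all $\xi_i\in\La^{j_i}V^*$ with $0\leq j_i\leq l_i$
and $j_1+\cdots+j_r=d-1$. The product in \eqref{eq:null} has degree $n-t+1$. If
$\omega_i$ spans $\La^{l_i}F_i$, then $\iota_{\xi_i}\omega_i$ ranges over
$\La^{l_i-j_i}F_i$. So, for such $\omega_i$, equation \eqref{eq:null} holds for
all $\xi_i$ if and only if $\dim(F_1+\cdots+F_r)\leq n-t$.

Let $W_i$ be the span of all $\La^{l_i}F$ with $F\in\FF_i$. Then
$\FF_i\subset\GG(W_i)$, and $(W_1,\ldots,W_r)$ is null by multilinearity.

\begin{claim}
If $(W_1,\ldots,W_r)$ is null, then so is $(SW_1,\ldots,SW_r)$.
\end{claim}
\begin{proof}
Grade $\La V$ by giving $e$ degree $1$ and $H$ degree $0$, and give $\La V^*$ the
dual grading. The space $SW_i$ is spanned by the lowest non-zero homogeneous
components of the elements of $W_i$. It suffices to check \eqref{eq:null} for
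these components and for homogeneous $\xi_i$. The resulting product is a
homogeneous component of the corresponding product for the elements of $W_i$,
so it is zero.
\end{proof}

We now apply a sequence of operations to all $W_i$ simultaneously. Each of them
keeps the tuple null and does not decrease any $|\GG(W_i)|$.

First, for $x=1,\ldots,n$ in turn, apply $S$ with $e=e_x$ and
$H=\langle e_z:z\neq x\rangle$. This makes each $W_i$ homogeneous with respect to
the degree in $e_x$, and it preserves homogeneity in the other basis vectors. So
after $n$ steps we have $W_i=W(\AA_i)$ for some families of sets $\AA_i$.

Next let $x<y$, and apply $S$ with $e=e_y-e_x$ and
$H=\langle e_z:z\neq y\rangle$. Here $\pi$ replaces $e_y$ by $e_x$. For
$W=W(\AA)$, the space $\pi(W)$ is spanned by the $e_A$ with $y\notin A$ such that
$A\in\AA$, or $x\in A$ and $(A\setminus\{x\})\cup\{y\}\in\AA$. The space
$W\cap\ker\pi$ is spanned by the $e\wedge e_{A\setminus\{y\}}$ with
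$y\in A\in\AA$ such that $x\in A$ or $(A\setminus\{y\})\cup\{x\}\in\AA$. Follow
$S$ by the automorphism that fixes $H$ and sends $e$ to $e_y$. The result is
$W(\AA')$, where $\AA'$ is the usual shift of $\AA$ from $y$ to $x$. Every shift
that changes a family lowers the total sum of the elements of its members. So
after finitely many such steps all $\AA_i$ are shifted.

The final tuple is null, so the $\AA_i$ are $r$-cross $t$-union. By
Lemma~\ref{lem:fibre} and \eqref{eq:mono}, we have $|\FF_i|\leq w(\AA_i)$.

Suppose now that $\AA_i=\Sh_{l_i}(u,a_i)$ and $|\FF_i|=w(\AA_i)$ for all $i$, where
$\ba$ is feasible and $u=u(\ba)$. Then $\FF_i=\GG(W_i)$ at the start, and no
operation changed $|\GG(W_i)|$. If $a_i=0$, then $\FF_i=\qbinom V{l_i}$. If
$a_i\geq1$, note that $u+b_i<n$ by \eqref{eq:f}, and apply
Lemma~\ref{lem:reverse} to the operations in reverse order. It gives
$\FF_i=\EE_{l_i}(U_i,a_i)$ for some $U_i\in\qbinom Vu$.

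It remains to show that these $U_i$ coincide. Suppose that $U_i\neq U_j$, where
$a_i,a_j\geq1$. Since $\sum_\nu a_\nu\geq u+1$, we can list $u+1$ indices,
starting with $j$ and ending with $i$, in which each $\nu$ occurs at most $a_\nu$
times. For each listed index $\nu$ in turn, choose a vector of $U_\nu$ outside the
span of the earlier vectors, taking the first one in $U_j\setminus U_i$. This is
possible while the span has dimension less than $u$. It is also possible at the
last step, because the span then has dimension $u$ and differs from $U_i$.

Now choose $b_\nu$ further vectors for each $\nu$, keeping all vectors
independent. There is room for this, as $u+1+\sum_\nu b_\nu=n-t+1\leq n$. The
vectors chosen for $\nu$ lie in a member of $\FF_\nu$, and the sum of these
members has dimension at least $n-t+1$. This contradiction completes the proof.
\qed

\subsection{Proof of Proposition~\ref{prop:gap}}
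Choose $P_i\in\AA_i$ by Lemma~\ref{lem:quantile}. By Lemma~\ref{lem:hall}, there
are $u$ and integers $0\leq a_i\leq|P_i\cap[u]|$ with $\sum_ia_i=u+d$. Since
$a_i\leq u$ for all $i$, the vector $\ba$ is feasible and $u=u(\ba)$. The shifted
families $\BB_i=\AA_i\cap\Sh_{l_i}(u,a_i)$ satisfy
\begin{equation}\label{eq:first}
w(\AA_i)\leq l_i\,w(\BB_i)\leq l_iN_{l_i}(u,a_i).
\end{equation}
Assume that (i) fails. Then there are $j$ and $Q_j\in\AA_j$ with
$|Q_j\cap[u]|<a_j$. For $\nu\neq j$, choose $Q_\nu\in\BB_\nu$ by applying
Lemma~\ref{lem:quantile} to $\BB_\nu$. By \eqref{eq:first}, for all $v$ and all
$\nu\neq j$,
\begin{equation}\label{eq:second}
w(\AA_\nu)\leq l_\nu^2\;
w\bigl(\Sh_{l_\nu}(u,a_\nu)\cap\Sh_{l_\nu}(v,|Q_\nu\cap[v]|)\bigr).
\end{equation}
A second use of Lemma~\ref{lem:hall} gives $v$ with
\begin{equation}\label{eq:v}
\sum_{\nu=1}^r|Q_\nu\cap[v]|\geq v+d .
\end{equation}

So most of the families pay for a second constraint at $v$. We will show that
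either this costs a lot, or $E(\ba)$ is far from $E^*$. For the latter we change
two coordinates of $\ba$. Given $i\neq j$, let $R=[r]\setminus\{i,j\}$, and let
$a_R,b_R,l_R$ denote the sums of the corresponding numbers over $R$. Put
$D=t+b_R-a_R$. By \eqref{eq:f},
\begin{equation}\label{eq:E}
E(\ba)=K-(a_i+a_j)D-a_ib_j-a_jb_i,
\end{equation}
where $K$ and $D$ do not depend on $a_i$ and $a_j$. Note also that
$\sum_\nu a_\nu-\max_\nu a_\nu$ is non-decreasing in each coordinate. Hence
increasing coordinates of a feasible vector, up to the bounds $l_\nu$, keeps it
feasible.

\begin{claim}\label{claim:gap}
There are $i\neq j$ and a number $Y$ such that
\begin{equation}\label{eq:Y}
\prod_{\nu=1}^rw(\AA_\nu)\leq q^{E(\ba)-Y}\prod_{\nu=1}^r\gamma^3l_\nu^2
\end{equation}
and $Y+E^*-E(\ba)\geq\max\{t+b_R,\,a_R\}$.
\end{claim}
\begin{proof}
In both cases below, \eqref{eq:Y} is obtained by bounding $w(\AA_j)$ with
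\eqref{eq:first} and \eqref{eq:N}, and the other weights with \eqref{eq:second}
and Lemma~\ref{lem:two}.

\smallskip
\emph{Case 1: $v\geq u$, or $|Q_\nu\cap[u]|>a_\nu$ for some $\nu\neq j$.}
If $v<u$, replace $v$ by $u$. Put $z=v-u\geq0$. For $\nu\neq j$ put
$g_\nu=|Q_\nu\cap[v]|-a_\nu$, so that $0\leq g_\nu\leq b_\nu$. Let
$g=\sum_{\nu\neq j}g_\nu$. We have
\[
g\geq1\quad\text{and}\quad z\leq b_j+g .
\]
This is clear if $v$ was replaced. Otherwise \eqref{eq:v} says that
$g\geq z+a_j-|Q_j\cap[v]|$, and $|Q_j\cap[v]|$ is at most $a_j-1+z$ and at most
$l_j$.

Inequality \eqref{eq:Y} holds with $Y=\sum_{\nu\neq j}g_\nu(f_\nu-z+g_\nu)$. By
\eqref{eq:f} and $z\leq b_j+g$,
\[
f_\nu-z+g_\nu\geq t+\sum_{\mu\neq\nu,j}(b_\mu-g_\mu)\geq1 .
\]
Choose $i\neq j$ with $g_i\geq1$. Then
\[
Y\geq t+\sum_{\mu\in R}(b_\mu-g_\mu)+\sum_{\nu\in R}g_\nu=t+b_R .
\]
Let $\tilde\ba$ be the feasible vector obtained from $\ba$ by raising $a_i$ and
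$a_j$ to $l_i$ and $l_j$. By \eqref{eq:E},
$E(\tilde\ba)-E(\ba)\geq-(b_i+b_j)D$. Since $b_i\geq g_i\geq1$, it follows that
$E^*-E(\ba)\geq\max\{0,-D\}$. Adding the two estimates proves the claim in this
case.

\smallskip
\emph{Case 2: $v<u$, and $|Q_\nu\cap[u]|=a_\nu$ for all $\nu\neq j$.}
Put $z=u-v$. For all $\nu$ put $a'_\nu=|Q_\nu\cap[v]|$ and
$g_\nu=a_\nu-a'_\nu\geq0$. By \eqref{eq:v} and $a'_\nu\leq v$, the vector $\ba'$
is feasible. Also $\sum_\nu g_\nu\leq z$ by \eqref{eq:v}, and $g_j\geq1$. Hence,
for $\nu\neq j$,
\[
z-g_\nu\geq1+\sum_{\mu\neq\nu,j}g_\mu .
\]
Inequality \eqref{eq:Y} holds with $Y=\sum_{\nu\neq j}a'_\nu(z-g_\nu)$. Choose
$i\neq j$ so that $\alpha:=a'_i$ is the largest of the $a'_\nu$ with $\nu\neq j$.
As $\ba'$ is feasible, $\alpha\geq1$. Therefore
\[
Y\geq\alpha+\sum_{\mu\in R}g_\mu+\sum_{\nu\in R}a'_\nu=\alpha+a_R .
\]

Define $\tilde\ba$ by $\tilde a_i=\alpha$, $\tilde a_j=\min\{a'_j,\alpha\}$, and
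$\tilde a_\nu=a_\nu$ for $\nu\in R$. Replacing $a'_j$ by $\tilde a_j$ in $\ba'$
does not change the sum minus the maximum, and $\tilde\ba$ is obtained from this
vector by increasing coordinates. So $\tilde\ba$ is feasible. Let
$\delta_i=a_i-\tilde a_i\geq0$ and $\delta_j=a_j-\tilde a_j\geq1$. By
\eqref{eq:E},
\[
E(\tilde\ba)-E(\ba)=(\delta_i+\delta_j)D+\delta_ib_j+\delta_jb_i
-\tilde a_i\delta_j-\tilde a_j\delta_i\geq(\delta_i+\delta_j)(D-\alpha).
\]
Thus $E^*-E(\ba)\geq\max\{0,D-\alpha\}$, and so
$Y+E^*-E(\ba)\geq\max\{\alpha+a_R,\,t+b_R\}$.
\end{proof}

Finally,
\[
\max\{t+b_R,a_R\}\geq\frac{t+l_R}2\geq\frac{t+l_3+\cdots+l_r}2,
\]
and $\gamma^3<49$ by \eqref{eq:gamma}. So (ii) follows from
Claim~\ref{claim:gap}. \qed

\subsection{Proof of Lemma~\ref{lem:small}}
Drop the index $i$, and put $k=n-l\leq(r-1)l$. For $b=0$ both sides equal
$\qbinom ul$, so let $b\geq1$. We first show that
\begin{equation}\label{eq:box}
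G(b,k)\leq G(l,(r-1)b),\quad\text{with strict inequality if }b<l .
\end{equation}
This is clear for $b=l$. For $b<l$, \eqref{eq:gamma} gives
\[
\frac{\gamma_{2b}}{\gamma_{3b+1}}\geq1-q^{-2b}\geq1-q^{-b-1}
=\frac{\gamma_b}{\gamma_{b+1}}.
\]
Hence $\Gamma(b,k)<\gamma_b\leq\Gamma(b+1,2b)\leq\Gamma(l,(r-1)b)$, and
\eqref{eq:box} follows from $bk\leq l(r-1)b$.

Next, $G(a,h)\leq q^{ah}\gamma_h\leq q^{(a+1)h}\leq q^{lh}$. By \eqref{eq:N} and
\eqref{eq:box},
\[
N_l(u,a)\leq G(a,h)G(b,k)\leq q^{lh}G(l,(r-1)b)\leq G(l,(r-1)b+h)=\qbinom{u+rb}l .
\]
The second inequality is strict if $b<l$. If $b=l$, then $h=u\geq1$, and the
third inequality is strict. \qed

\section*{Appendix}
This appendix contains the comparison of Frankl tuples for $n>rl$.

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Put $s=n-rl\geq1$ and $k=n-l=(r-1)l+s\geq9$. Since $d\geq1$, we have $m\leq l-1$.
For a feasible $\ba$, let $y=u-(l-m)$ and $\beta_i=b_i-m$. Then
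\[
h_i=y+\beta_i,\qquad\sum_i\beta_i=\rho-y,\qquad\sum_ih_i=(r-1)y+\rho .
\]
As $h_i\geq0$ and $u\leq n-t$, we get $0\leq y\leq rm+\rho$. Define
\[
c(b,h)=\frac{N_l(l-b+h,\,l-b)}{q^{(l-b)h+bk}},\qquad
\phi(b,h)=q^{b-m-bh}\,\frac{c(b,h)}{c(m,0)},\qquad\theta=\phi(m+1,1).
\]
Note that $c(m,0)=\Gamma(m,k)$. Since $E(\ba)+sy+\sum_ib_ih_i$ does not depend on
$\ba$, we have
\[
\prod_iN_l(u,a_i)=K'q^{-(s-1)y}\prod_i\phi(b_i,h_i),
\]
where $K'>0$ does not depend on $\ba$.

Call the pairs $(m,0)$ and $(m+1,1)$ \emph{special}. They occur only if $y=0$. The
vectors in the statement are feasible, and they are exactly those for which all
$(b_i,h_i)$ are special. They give $\prod_i\phi(b_i,h_i)=\theta^\rho$. So it
suffices to show that $\prod_i\phi(b_i,h_i)<\theta^\rho$ for all other feasible
vectors.

Below, $(b,h)$ is one of the pairs $(b_i,h_i)$, and $\beta=b-m$. By \eqref{eq:N},
\begin{equation}\label{eq:c}
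\frac{c(b,h)}{c(m,0)}\leq
\begin{cases}\Gamma(l-b,h)&\text{if }\beta\leq0,\\
\gamma_h\gamma_b/\gamma_m&\text{if }\beta\geq1.\end{cases}
\end{equation}
If $\beta\geq1$ and $(b,h)$ is not special, then $h\geq2$.

\begin{claim}\label{claim:theta}
We have $c(m+1,1)\geq\Gamma(l,k)$ and $\theta\geq q^{-m}$. If $q^m=2$, then
$\theta>1$.
\end{claim}
\begin{proof}
If $m+1=l$, then $c(m+1,1)=\Gamma(l,k)$. Otherwise \eqref{eq:N} and
\eqref{eq:gamma} give
\[
c(m+1,1)\geq\Gamma(1,1)\Gamma(2,8)\geq(1+q^{-1})(1-q^{-2}-q^{-8})\gamma
>\gamma>\Gamma(l,k).
\]
Hence $\theta=q^{-m}c(m+1,1)/\Gamma(m,k)\geq q^{-m}$. If $q=2$ and $m=1$, then
$l\geq4$ gives $c(2,1)\geq\Gamma(2,1)\Gamma(2,8)>4>2\Gamma(1,k)$.
\end{proof}

\begin{claim}\label{claim:one}
If $(b,h)$ is not special, then $\phi(b,h)<1$.
\end{claim}
\begin{proof}
If $b=0$, then
$c(b,h)=\Gamma(l,h)<7/2\leq q\Gamma(1,2)\leq q^m\Gamma(m,k)$.

If $1\leq b\leq m$, then
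$\phi(b,h)\leq q^{\beta-bh}\Gamma(l-b,h)\leq q^{\beta-bh}\gamma_h\leq q^\beta\leq1$.
The last inequality is strict if $\beta<0$, and the second is strict if
$h\geq1$.

If $\beta\geq1$, then $\gamma_h<q^h$ and $\gamma_b/\gamma_m\leq q^\beta$. So
$\phi(b,h)<q^{2\beta-(b-1)h}\leq1$, because $b-1\geq\beta$ and $h\geq2$.
\end{proof}

Suppose that $\theta\geq1$. The pair $(m+1,1)$ occurs at most $\rho$ times, since
for $y=0$ the $\beta_i$ are non-negative with sum $\rho$. So
Claim~\ref{claim:one} finishes the proof.

Suppose that $\theta<1$, so that $q^m\geq3$. Put $\tau=\beta+y/r$. These numbers
add up to $\rho$ over the $r$ pairs, and $\phi(b,h)=\theta^\tau$ for special
pairs. It remains to prove that $\phi(b,h)<\theta^\tau$ for the other pairs. By
Claim~\ref{claim:one} we may assume that $\tau>0$.

If $b=0$, then $\tau\leq\rho/r<1$ and $c(b,h)=\Gamma(l,h)\leq c(m+1,1)$. Hence
$\phi(b,h)\leq\theta<\theta^\tau$.

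Let $b\geq1$. As $\theta\geq q^{-m}$, it suffices to show that
$\phi(b,h)<q^{-m\tau}$, that is,
\[
\frac{c(b,h)}{c(m,0)}<q^J,\qquad\text{where }
J=bh-\beta-m\tau=y\Bigl(b-\frac mr\Bigr)+\beta(\beta-1).
\]
We use \eqref{eq:c} and \eqref{eq:gamma} in three cases.
\begin{itemize}
\item Let $\beta<0$. The left side is less than $4$, so it is enough that
$J\geq2$. This is clear if $b\geq m/r$. Otherwise $y\leq r(m+1)$ gives
$J\geq b\bigl(r(m+1)-2m-1+b\bigr)\geq2$.
\item Let $\beta=0$. Then $y=h\geq1$, the left side is at most
$\gamma_h\leq2^h$, and $q^J\geq(q^m)^{2h/3}>2^h$.
\item Let $\beta\geq1$. Then $\gamma_h\leq\frac23\cdot2^h$ because $h\geq2$, and
$\gamma_b/\gamma_m\leq\frac43$ because $q^m\geq3$. So the left side is less than
$2^h$. On the other hand $q^{1+2m/3}>4$, and hence
$q^J\geq4^y2^{\beta(\beta-1)}\geq2^{y+\beta}=2^h$. Here we used that $y\geq1$ if
$\beta=1$.
\end{itemize}
This proves the lemma.
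\end{proof}

\end{document}
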